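\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand\CDH{\ensuremath{\mathsf{CDH}}}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[$\lambda$-sets and isometries]{Countable dense homogeneity, $\lambda$-sets and isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Hern\'andez-Guti\'errez, Hru\v{s}\'ak and van Mill that uncountable saturated $\lambda$-sets are relatively countable dense homogeneous in the Cantor set. The proof uses neither Knaster--Reichbach covers nor convergence estimates. It applies to all uncountable $\lambda$-sets closed under finite modifications, and the homeomorphism it produces is an isometry.
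\end{abstract}

\maketitle

\section{Introduction}

A separable space is \emph{countable dense homogeneous} (\CDH) if its homeomorphism group acts transitively on its countable dense subsets. The classical way to establish this property is to go back and forth between two such sets, moving one point at a time by a homeomorphism with small support, and then to use completeness to pass to a limit (see Bennett \cite{bennett} and Anderson, Curtis and van Mill \cite[Theorem 5.2]{acvm}).

The first ZFC example of a {\CDH} set of reals which is not Polish is due to Farah, Hru\v{s}\'ak and Mart\'{\i}nez Ranero \cite{fhm}, whose argument is metamathematical. Hern\'andez-Guti\'errez, Hru\v{s}\'ak and van Mill found a direct construction. Their main theorem \cite[Theorem 4.1]{hhm} says that if $X\subseteq 2^\omega$ is an uncountable saturated $\lambda$-set, then any countable dense subset of $X$ can be carried onto any other by a homeomorphism of $2^\omega$ which preserves $X$. The proof is a recursion with eight inductive conditions. At each stage the map is rebuilt on infinitely many clopen sets, and continuity is controlled by Knaster--Reichbach covers of decreasing mesh. Medvedev \cite{medvedev} developed the method further and showed that uncountable strongly homogeneous $\lambda$-sets are {\CDH}. His recursion uses the same covers and has seven conditions. It gives a homeomorphism of $X$ rather than of $2^\omega$.

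Here we prove the theorem of \cite{hhm} by the classical one-point-at-a-time method. Two observations make this possible. First, any point of $2^\omega$ can be sent to any other by an explicit isometry which changes only finitely many digits of each remaining point. Second, in a $\lambda$-set these moves can be placed so that every point is moved only finitely often. The limit map then exists trivially, and it is continuous because it preserves distances. The whole proof consists of Lemma~\ref{move} and the argument for Theorem~\ref{main}.

Several ingredients come from earlier work. From \cite{hhm} we keep the initial idea: enlarge the two dense sets to a suitable countable set $E$, and settle the map successively on closed sets covering $X\setminus E$. The map in Lemma~\ref{move} is an isometric form of the standard device of matching clopen rings around two points, which also occurs in the inductive step of \cite{hhm}. That countable dense subsets of $2^\omega$ itself are isometric is known (see Switzer \cite[Lemma 2.5]{switzer}). Preserving a subspace by limiting which digits a homeomorphism may change is an idea used for filters by Medini and Milovich \cite{mm} and by Hern\'andez-Guti\'errez and Hru\v{s}\'ak \cite{hh}. No result of these papers is used in the proof.

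\section{$\lambda$-sets}

We call $X\subseteq 2^\omega$ a \emph{$\lambda$-set} if each countable $A\subseteq X$ is $G_\delta$ in $X$, and a \emph{$\lambda'$-set} if each countable $A\subseteq 2^\omega$ is $G_\delta$ in $X\cup A$. Uncountable sets of both kinds exist in ZFC (see \cite{miller}).

For $x,y\in 2^\omega$, write $x=^*y$ if $x(k)=y(k)$ for all but finitely many $k$. Each $=^*$-class is countable and dense in $2^\omega$. A union of $=^*$-classes will be called \emph{invariant}.

In \cite{hhm} a set is called \emph{saturated} if it is a union of classes of the relation
$$
x\sim y\iff \exists m,n\ \forall k\ \ x(m+k)=y(n+k).
$$
Taking $m=n$, we see that $x=^*y$ implies $x\sim y$. So every saturated set is invariant.

\section{Isometries of the Cantor set}

The distance between distinct $x,y\in 2^\omega$ is $2^{-k}$, where $k$ is the first place at which they differ. An \emph{isometry} is a distance-preserving bijection. A \emph{cone} is a basic clopen set $[s]=\{x\in 2^\omega:s\subseteq x\}$, where $s\in 2^{<\omega}$.

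Given $a,b\in 2^\omega$, define $g_{a,b}\colon 2^\omega\to 2^\omega$ by
$$
g_{a,b}(x)(k)=
\begin{cases}
x(k)+a(k)+b(k) \pmod 2, & \text{if } x\res k=a\res k,\\
x(k), & \text{otherwise.}
\end{cases}
$$

\begin{lemma}\label{move}
The map $g=g_{a,b}$ is an isometry of $2^\omega$ with $g(a)=b$. Moreover,
\begin{enumerate}
\item $g[A]=A$ for every invariant set $A$ containing $a$ and $b$, and
\item $g$ is the identity outside any cone containing $a$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whether the digit $x(k)$ is changed depends only on $x\res k$. Hence $g$ preserves the first place at which two points differ, and the equation $g(x)=y$ can be solved for $x$ one digit at a time. So $g$ is an isometry, and clearly $g(a)=b$.

If $x\ne a$, the first case of the definition occurs for only finitely many $k$, so $g(x)=^*x$. Thus, for $A$ as in (1) and every $x\in 2^\omega$, we have $x\in A$ if and only if $g(x)\in A$. This proves (1). If $a,b\in[s]$ and $x\notin[s]$, the first case occurs only for $k<|s|$, and there $a(k)=b(k)$. This proves (2).
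\end{proof}

\section{{\CDH} spaces from invariant $\lambda$-sets}

Since saturated sets are invariant, the following contains \cite[Theorem 4.1]{hhm}.

\begin{theorem}\label{main}
If $D_0$ and $D_1$ are countable dense subsets of an uncountable invariant $\lambda$-set $X\subseteq 2^\omega$, then some isometry $h$ of $2^\omega$ satisfies $h[D_0]=D_1$ and $h[X]=X$.
\end{theorem}

\begin{proof}
Being uncountable and invariant, $X$ is dense in $2^\omega$ and contains a $=^*$-class disjoint from $D_0\cup D_1$. Let $E$ be the union of this class and the classes which meet $D_0\cup D_1$. Then $E$ is a countable invariant subset of $X$, and $D_0$, $D_1$, $E\setminus D_0$, $E\setminus D_1$ are all dense in $2^\omega$. Call a pair $(a,b)\in E\times E$ \emph{good} if $a\in D_0\Leftrightarrow b\in D_1$. Thus either coordinate of a good pair may be prescribed in $E$, and the other can then be found in any non-empty open set.

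Fix an enumeration of $E$ in type $\omega$. As $E$ is $G_\delta$ in $X$, there are closed subsets $K_0\subseteq K_1\subseteq\cdots$ of $2^\omega$ which miss $E$ and cover $X\setminus E$. Starting with $h_0=\mathrm{id}$, we choose good pairs $(a_n,b_n)$ and isometries $h_n$ of $2^\omega$ such that
\begin{itemize}
\item[(a)] $h_n[X]=X$ and $h_n[E]=E$,
\item[(b)] $h_n(a_i)=b_i$ for all $i<n$.
\end{itemize}

Suppose that $h_n$ and the pairs $(a_i,b_i)$, $i<n$, are given. By (a), the closed set
$$
C_n=K_n\cup h_n[K_n]\cup\{b_i:i<n\}
$$
meets $E$ only in $\{b_i:i<n\}$.
\begin{itemize}
\item If $n$ is even, let $a_n$ be the first point of $E\setminus\{a_i:i<n\}$. By (a) and (b), $h_n(a_n)$ lies in a cone $U$ disjoint from $C_n$. Pick $b_n\in U$ so that $(a_n,b_n)$ is good.
\item If $n$ is odd, let $b_n$ be the first point of $E\setminus\{b_i:i<n\}$. It lies in a cone $U$ disjoint from $C_n$. Pick $a_n\in h_n^{-1}[U]$ so that $(a_n,b_n)$ is good.
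\end{itemize}
In both cases $h_n(a_n)$ and $b_n$ belong to $E\cap U$. Put
$$
h_{n+1}=g_{h_n(a_n),\,b_n}\circ h_n .
$$
By Lemma~\ref{move}, the isometry $g_{h_n(a_n),\,b_n}$ sends $h_n(a_n)$ to $b_n$, preserves $X$ and $E$, and fixes $C_n$ pointwise. So (a) and (b) hold for $n+1$, and the recursion is complete.

Note that $h_{n+1}[K_n]=h_n[K_n]$, so $C_n\subseteq C_{n+1}$. Therefore
\begin{equation}\tag{$*$}
\text{if } h_n(x)\in C_n, \text{ then } h_m(x)=h_n(x)\text{ for all } m\ge n.
\end{equation}
By the even steps, each $x\in X$ is some $a_i$ or lies in some $K_i$. Hence $h_n(x)\in C_n$ for some $n$, and by $(*)$ the sequence $(h_m(x))_m$ is eventually constant. Let $h(x)\in X$ be its final value. The map $h\colon X\to X$ preserves distances, since on any two points it agrees with some $h_m$. By the odd steps, each $y\in X$ is some $b_i$ or lies in some $K_i$. Hence $y\in C_n$ for some $n$, and by (a) and $(*)$ the point $x=h_n^{-1}(y)$ belongs to $X$ and satisfies $h(x)=y$. So $h$ is onto. Moreover, $h(a_n)=b_n$ for all $n$. Since these pairs are good and $E=\{a_n:n<\omega\}=\{b_n:n<\omega\}$, we get $h[D_0]=D_1$.

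Finally, an isometry of $X$ extends to an isometry of its completion $2^\omega$.
\end{proof}

The rest of this section is not needed for Theorem~\ref{main}. We first recover the application to cardinalities in \cite[Corollary 4.2]{hhm}. The argument is that of \cite[Lemma 2.3]{hhm}, with an explicit embedding in place of Silver's theorem.

\begin{corollary}
For every uncountable $\lambda$-set $X$ there is a {\CDH} $\lambda$-set of size $|X|$.
\end{corollary}

\begin{proof}
Let $\pi\colon\omega\to\omega$ take every value infinitely often, and define an embedding $\varphi\colon 2^\omega\to 2^\omega$ by $\varphi(x)=x\circ\pi$. If $\varphi(x)=^*\varphi(y)$, then $x=y$. So, as $q$ ranges over the eventually zero sequences, the compact sets $\varphi[2^\omega]+q$ are pairwise disjoint (addition is coordinatewise modulo $2$). The invariant set $Y=\bigcup_q(\varphi[X]+q)$ is therefore a countable union of relatively closed copies of $X$. It follows that $Y\setminus A$ is $F_\sigma$ in $Y$ for every countable $A$. Now apply Theorem~\ref{main} to $Y$.
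\end{proof}

A different choice of good pairs gives \cite[Theorem 4.5]{hhm}, on which the Baire example of that paper rests.

\begin{theorem}
Suppose that $X\subseteq 2^\omega$ is an uncountable invariant $\lambda'$-set. For $i<2$, let $D_i$ be a countable dense subset of $X$ and $F_i$ a countable dense subset of $2^\omega\setminus X$. Then some isometry $h$ of $2^\omega$ satisfies $h[D_0]=D_1$, $h[F_0]=F_1$ and $h[X]=X$.
\end{theorem}

\begin{proof}
The invariant set $2^\omega\setminus X$ is uncountable. Otherwise a countable dense set containing it would be $G_\delta$ in $2^\omega$, contrary to the Baire theorem. So we may pick one $=^*$-class inside $X$ and one outside $X$, both disjoint from the four given sets. Let $E$ be a countable invariant set containing these two classes and the four sets. For each $i<2$, the sets
$$
D_i,\qquad F_i,\qquad (E\cap X)\setminus D_i,\qquad (E\setminus X)\setminus F_i
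$$
are dense in $2^\omega$ and partition $E$. Call $(a,b)$ good if $a$ lies in a piece for $i=0$ and $b$ lies in the corresponding piece for $i=1$.

The set $X\cup E$ is invariant and $E$ is $G_\delta$ in it. Hence the proof of Theorem~\ref{main}, from its second paragraph on, applies with $X\cup E$ in place of $X$. It gives an isometry $h$ which preserves $X\cup E$ and maps each piece onto the corresponding one. In particular $h$ preserves $E\setminus X$, and so $h[X]=X$.
\end{proof}

When isometries are not available, one diameter condition takes their place. A space is \emph{strongly locally homogeneous} if it has a base $\mathcal B$ such that, whenever $a,b\in U\in\mathcal B$, some autohomeomorphism $g_{U,a,b}$ sends $a$ to $b$ and fixes all points outside $U$.

\begin{proposition}\label{slh}
Let $X$ be a strongly locally homogeneous separable metric space in which all countable sets are $G_\delta$ and all non-empty open sets are uncountable. Then $X$ is {\CDH}.
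\end{proposition}

\begin{proof}
Fix $\mathcal B$ and the maps $g_{U,a,b}$ as above. We may take $\mathcal B$ countable. Given countable dense sets $D_0$ and $D_1$, add to $D_0\cup D_1$ a countable dense set disjoint from it. Closing off in $\omega$ steps, enlarge the result to a countable set $E$ such that $g_{U,a,b}[E]=E$ whenever $U\in\mathcal B$ and $a,b\in E\cap U$.

Run the recursion of Theorem~\ref{main} inside $X$, with members of $\mathcal B$ in place of cones and the maps $g_{U,a,b}$ in place of $g_{a,b}$. At step $n$, take $U$ so small that $U$ and $h_n^{-1}[U]$ have diameter less than $2^{-n}$. By $(*)$, the sequences $(h_n)_n$ and $(h_n^{-1})_n$ are eventually constant at each point, so their limits $h$ and $h^{-1}$ are mutually inverse. As before, $h[D_0]=D_1$. In both sequences the terms with indices $n$ and $n+1$ are uniformly within $2^{-n}$ of each other. Both limits are therefore uniform, hence continuous.
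\end{proof}

Proposition~\ref{slh} includes the separable case of Medvedev's theorem. Indeed, let $X$ be an uncountable $\lambda$-set which is \emph{strongly homogeneous}, that is, homeomorphic to each of its non-empty clopen subsets. Then all non-empty open subsets of $X$ are uncountable. Given a clopen set $U$ and $a,b\in U$, split $U\setminus\{a\}$ and $U\setminus\{b\}$ into sequences of non-empty clopen sets converging to $a$ and to $b$, respectively. Matching these sets by homeomorphisms yields $g_{U,a,b}$.

\end{document}
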